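\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{On the Minimum Decoding Delay of Orthogonal Designs of Nearly Full Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orthogonal design with parameters $[p,n,k]$ has $n$ antennas, rate $k/p$ and decoding delay $p$. It is the same thing as a solution of Hurwitz's problem on products of sums of squares. By the Hurwitz--Radon theorem, rate one requires delay $2^{n/2+O(1)}$, whether the coefficients are real or complex. We ask what is saved by allowing $p\le(1+\eps)k$, and we show that the answer depends on the field. Over the reals the delay is at least $2^{\Omega(\min\{n,\,\eps^{-2}\})}$, and its minimum is still $2^{(1/2+o(1))n}$ when $\eps=o(n^{-1/2})$. Over the complex numbers, with the transpose in place of the Hermitian transpose, we construct designs of delay $2^{O(\eps^{-1}\log^2n)}$. So the exponential bound of Hurwitz and Radon becomes quasi-polynomial at every fixed rate below one. For $\eps=1/(10\sqrt n)$, the minimum delay is $2^{\Theta(n)}$ over the reals and $2^{O(\sqrt n\log^2n)}$ over the complex numbers.
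\end{abstract}

\section{Introduction}

Orthogonal designs entered space-time coding through the work of Alamouti \cite{Ala98} and of Tarokh, Jafarkhani and Calderbank \cite{TJC99}. They give full diversity and allow the symbols to be decoded one at a time. The price is a long block.

An \emph{orthogonal design} $G[p,n,k]$ over a field $\mathbb F$ is a $p\times n$ matrix of linear forms in $y_1,\dots,y_k$ such that
$$
G^TG=(y_1^2+\dots+y_k^2)I_n .
$$
Over $\mathbb R$ this is a \emph{real orthogonal design} (ROD). With complex variables and the condition $G^HG=(|z_1|^2+\dots+|z_k|^2)I_n$, one obtains a \emph{complex orthogonal design} (COD). In each case $k/p$ is the \emph{rate} and $p$ is the \emph{decoding delay}.

For CODs without linear processing, Liang \cite{Lia03} found the maximal rate, which is a little above $1/2$. Adams \emph{et al.}\ \cite{AKP07,AKM10} found the delay at that rate, which is about $2^n/\sqrt n$. Lowering the rate to $1/2$ reduces the delay to about $2^{n/2}$ \cite{TJC99,DR11,ADK11}, and Liu, Li and Kan \cite{LLK13} completed the proof that this is optimal for balanced designs. These rate $1/2$ designs are closely tied to RODs of rate one, whose minimum delay $2^{n/2+O(1)}$ is given by the theorem of Hurwitz and Radon \cite{Hur23,Rad22}. The hope behind this line of work is that a small loss of rate buys a large saving in delay. The basic question is therefore whether the Hurwitz--Radon bound survives when $p=k$ is relaxed to $p\le(1+\eps)k$.

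This is also a classical question on sums of squares. Putting $f=Gx$ turns a design into an identity
\begin{equation}\label{eq:sos}
(x_1^2+\dots+x_n^2)(y_1^2+\dots+y_k^2)=f_1^2+\dots+f_p^2
\end{equation}
with bilinear $f_1,\dots,f_p$. Hurwitz asked for which $p,n,k$ such an identity exists, and he allowed complex coefficients. The cases where $p-k$ is a small constant are treated in \cite{BF86,LY87}; see \cite{Sha00} for a survey. The usual topological obstructions concern nonsingular bilinear maps, and so give nothing once $p-k\ge n-1$. Over $\mathbb C$, Hrube\v s \cite{Hru24} obtained $p=O(n^{1.62})$ for $k=n$, a regime in which the rate of the construction tends to zero. Zhang and Zhu \cite{ZZ26} recently disproved Shapiro's conjecture that the answer is independent of the field: $n=k=12$, $p=18$ is possible over $\mathbb C$ but not over $\mathbb R$.

In this paper we prove two results that point in opposite directions. Logarithms are to base $2$. First, every ROD with $p\le(1+\eps)k$ satisfies
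$$
\log k\ \ge\ \tfrac14\min\{n,(10\eps)^{-2}\}-1 ,
$$
and for $\eps=o(n^{-1/2})$ the Hurwitz--Radon exponent $n/2$ cannot be improved at all (Corollary \ref{cor:real}). The same argument extends the bound for square CODs to nearly square ones. Second, for all $n\ge2$ and $0<\eps\le1$ there is a design over $\mathbb C$ with $p\le(1+\eps)k$ and
$$
\ln k\ \le\ 360\,\eps^{-1}\lceil\log n\rceil^2
$$
(Theorem \ref{thm:complex}). Together they give values of $p$ and $k$ for which the largest possible $n$ in \eqref{eq:sos} is $O(\log k)$ over $\mathbb R$, but at least $2^{\Omega((\log k)^{1/4})}$ over $\mathbb C$ (Corollary \ref{cor:sep}). To our knowledge, neither an asymptotic separation of the two fields nor a design of subexponential delay and rate near one was known. We do not determine the delay of RODs when $\eps$ is a constant.

The lower bound starts from a set of approximately anticommuting matrices. Such sets have been studied in quantum information \cite{Slo11,CRSV17,OV16,Slo18}, where exponential dimension bounds require errors that are polynomially small in $n$, for example $O(1/n)$ in operator norm in \cite{CRSV17}. We take from \cite{CRSV17} the idea of swapping approximate generators with exact auxiliary ones, and we finish with Nayak's bound for random access codes \cite{Nay99}. Our swap is a single rotation of all generators at once, similar to the rotation used for Poincar\'e inequalities in \cite{BL08}. The new point is that the errors of a design factor through a small space. For this reason $n$ of them add up to only $\eps\sqrt n$ in trace norm. The construction uses the standard calculus of vertex operators \cite{Kac98}, with a field of negative norm as in \cite{Bor86}, followed by the $\mathfrak{sl}_2$ argument known from Sperner theory \cite{Pro82}. We prove the facts that we need about both.

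Section 2 fixes definitions and notations. Section 3 brings a design into a standard form and estimates its errors. Section 4 proves the lower bound. Section 5 constructs the designs over $\mathbb C$ and compares the two fields.

\section{Definitions and notations}

\begin{definition}
Let $\mathbb F$ have characteristic $0$. An \emph{orthogonal design} $G[p,n,k]$ over $\mathbb F$ is a $p\times n$ matrix of $\mathbb F$-linear forms in $y_1,\dots,y_k$ with $G^TG=(\sum_jy_j^2)I_n$. A \emph{COD} $G[p,n,k]$ is a $p\times n$ matrix of complex linear combinations of $z_1,\dots,z_k$ and their conjugates with $G^HG=(\sum_j|z_j|^2)I_n$.
\end{definition}

Thus linear processing is always allowed. A design over $\mathbb C$ involves no conjugation, and should not be confused with a COD. Deleting columns, setting variables to zero and adding zero rows all preserve orthogonality. So does stacking designs in disjoint sets of variables.

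\begin{theorem}[\cite{Hur23,Rad22}]\label{thm:HR}
Over $\mathbb R$, and also over $\mathbb C$, the least $p$ for which a design $[p,n,p]$ exists is $2^{n/2+O(1)}$.
\end{theorem}

The next notion lets us treat RODs and CODs together.

\begin{definition}
Complex $p\times k$ matrices $A_0,\dots,A_m$ form a \emph{Hurwitz--Radon family} if
\begin{equation}\label{eq:HR}
A_j^HA_l+A_l^HA_j=2\delta_{jl}I_k\qquad(0\le j,l\le m).
\end{equation}
\end{definition}

If the columns of a ROD $[p,n,k]$ are written as $A_jy$, then the $A_j$ form a family of $n$ matrices of size $p\times k$. If a COD $[p,n,k]$ is written as $\sum_jt_jA_j$, where the $t_j$ are the real and imaginary parts of the variables, then the $A_j$ form a family of $2k$ matrices of size $p\times n$.

We write $\|M\|$, $\|M\|_F$ and $\|M\|_1$ for the operator norm, the Frobenius norm and the trace norm. They are unitarily invariant and satisfy
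$$
\|MM'\|_1\le\|M\|_F\|M'\|_F,\qquad \|MM'\|_1\le\|M\|\,\|M'\|_1,\qquad|\tr M|\le\|M\|_1 .
$$
The binary entropy function is $h(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$.

We also need a set of exactly anticommuting matrices. Let $m=2r$, and let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices. On $(\mathbb C^2)^{\otimes r}$ put, for $1\le a\le r$,
$$
\psi_{2a-1}=\sigma_z^{\otimes(a-1)}\otimes\sigma_x\otimes I,\qquad
\psi_{2a}=\sigma_z^{\otimes(a-1)}\otimes\sigma_y\otimes I,\qquad
\omega=\sigma_z^{\otimes r}.
$$
These matrices are Hermitian, square to $I$, and anticommute in pairs. The matrix $Z_a=-\ii\psi_{2a-1}\psi_{2a}$ acts as $\sigma_z$ on the $a$th factor. For $s\in\{\pm1\}^r$, let $\Pi_s$ be the rank one projection on which $Z_a=s_a$ for all $a$. Then $Z_a=\sum_ss_a\Pi_s$.

\section{Standard form}

Throughout this section, $A_0,\dots,A_m$ is a Hurwitz--Radon family of $p\times k$ matrices, where $m=2r$ and $p\le(1+\eps)k$.

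\begin{definition}
The family is in \emph{standard form} if
$$
A_0=\begin{pmatrix}I_k\\0\end{pmatrix},\qquad
A_j=\begin{pmatrix}\ii\gamma_j\\C_j\end{pmatrix}\quad(1\le j\le m),
$$
where $\gamma_j$ is a Hermitian $k\times k$ matrix and $C_j$ is a $(p-k)\times k$ matrix.
\end{definition}

\begin{theorem}\label{thm:std}
Multiplying on the left by a suitable unitary matrix puts the family in standard form. In that form, for $1\le j,l\le m$,
\begin{equation}\label{eq:std}
\gamma_j\gamma_l+\gamma_l\gamma_j=2\delta_{jl}I_k-(C_j^HC_l+C_l^HC_j),
\end{equation}
and moreover $\|\gamma_j\|\le1$ and $\|C_j\|_F^2\le\eps k$.
\end{theorem}

\begin{proof}
The columns of $A_0$ are orthonormal, so a unitary matrix takes $A_0$ to the required form. This preserves \eqref{eq:HR}. The relation between $A_0$ and $A_j$ then says that the top block of $A_j$ is skew-Hermitian. The relation between $A_j$ and $A_l$ is \eqref{eq:std}. For $j=l$ it reads $\gamma_j^2+C_j^HC_j=I_k$, so $\gamma_j$ and $C_j$ both have norm at most $1$. Since $C_j$ has $p-k$ rows, $\|C_j\|_F^2\le p-k\le\eps k$.
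\end{proof}

Each error term in \eqref{eq:std} has trace norm $O(\eps k)$. The triangle inequality would bound a sum of $m$ such terms by $O(\eps km)$. Their factored form gives a square root saving.

\begin{corollary}\label{cor:err}
Let $d=2^rk$. For $1\le l\le m$, the $d\times d$ matrix
$$
R_l=\frac12\sum_{j=1}^m\psi_j\otimes(C_j^HC_l+C_l^HC_j)
$$
satisfies $\|R_l\|_1\le\eps\sqrt m\,d$.
\end{corollary}

\begin{proof}
Put $D=\sum_j\psi_j\otimes C_j$ and $D_l=I\otimes C_l$. Then $R_l=\frac12(D^HD_l+D_l^HD)$. Since $\tr(\psi_j\psi_{j'})=2^r\delta_{jj'}$, we have
$$
\|D\|_F^2=2^r\sum_j\|C_j\|_F^2\le m\eps d,\qquad\|D_l\|_F^2\le\eps d .
$$
Hence $\|R_l\|_1\le\|D\|_F\|D_l\|_F\le\eps\sqrt m\,d$.
\end{proof}

\section{Minimal decoding delay}

Keep the notation of Section 3. On $(\mathbb C^2)^{\otimes r}\otimes\mathbb C^k$ define the Hermitian matrices
$$
P_j=\psi_j\otimes I_k,\qquad Q_j=\omega\otimes\gamma_j\qquad(1\le j\le m).
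$$
Every $P_j$ anticommutes with every $Q_l$, and $Q_jQ_l=I\otimes\gamma_j\gamma_l$. The main step is to find one unitary matrix that carries every $Q_l$ close to $P_l$.

\begin{lemma}\label{lem:swap}
There is a unitary matrix $U$ such that $\|UQ_lU^H-P_l\|_1\le\eps\sqrt m\,d$ for all $l$.
\end{lemma}

\begin{proof}
Let $S=\frac12\sum_jP_jQ_j$, which is skew-Hermitian. By the anticommutation rules and \eqref{eq:std},
\begin{align*}
SP_l-P_lS&=-\tfrac12\sum_j(P_jP_l+P_lP_j)Q_j=-Q_l,\\
SQ_l-Q_lS&=\tfrac12\sum_jP_j(Q_jQ_l+Q_lQ_j)=P_l-R_l .
\end{align*}
Consider $M(t)=e^{tS}(P_l\cos t+Q_l\sin t)e^{-tS}$. In its derivative the terms with $P_l$ and $Q_l$ cancel, leaving
$$
M'(t)=-\sin t\;e^{tS}R_le^{-tS}.
$$
Take $U=e^{\pi S/2}$. Then $M(0)=P_l$ and $M(\pi/2)=UQ_lU^H$. Each $e^{tS}$ is unitary, so
$$
\|UQ_lU^H-P_l\|_1\le\|R_l\|_1\int_0^{\pi/2}\sin t\,dt=\|R_l\|_1 .
$$
Now apply Corollary \ref{cor:err}.
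\end{proof}

We will use $U$ to store $r$ bits in $\mathbb C^k$. The next lemma is Nayak's bound \cite{Nay99}. We include his argument because we need the form with average error. Recall that a density matrix is a positive semidefinite matrix of trace one.

\begin{lemma}\label{lem:nayak}
Let $\rho_s$, $s\in\{\pm1\}^r$, be $k\times k$ density matrices. Let $O_1,\dots,O_r$ be Hermitian with $\|O_a\|\le1$, and let $0\le\eta\le1/2$. If
$$
2^{-r}\sum_ss_a\tr(\rho_sO_a)\ge1-2\eta\qquad(1\le a\le r),
$$
then $\log k\ge r(1-h(\eta))$.
\end{lemma}

\begin{proof}
Let $s$ be uniformly random. By hypothesis, the measurement $\{(I+O_a)/2,(I-O_a)/2\}$ applied to $\rho_s$ returns $s_a$ with error probability at most $\eta$. For a prefix $u$ of length $a-1$, let $\rho_u$ be the average of the $\rho_s$ with that prefix. Let $\eta_u$ be the error probability for $s_a$ conditioned on $u$.

Write $\Ent(\rho)=-\tr\rho\log\rho$. Holevo's theorem \cite{Hol73} states that the mutual information between a uniform bit, encoded as $\rho'$ or $\rho''$, and the result of any measurement is at most $\Ent(\frac{\rho'+\rho''}2)-\frac12\Ent(\rho')-\frac12\Ent(\rho'')$. Together with Fano's inequality, it gives
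$$
\Ent(\rho_u)-\tfrac12\Ent(\rho_{(u,1)})-\tfrac12\Ent(\rho_{(u,-1)})\ge1-h(\eta_u).
$$
Average over $u$. The right side becomes at least $1-h(\eta)$, since $h$ is concave and is increasing on $[0,1/2]$. Now sum over $a$. The left side telescopes, and the sum is at most $\log k$ because $0\le\Ent\le\log k$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $A_0,\dots,A_m$ be a Hurwitz--Radon family of $p\times k$ matrices with $m$ even and $p\le(1+\eps)k$. If $\eps\sqrt m\le1/2$, then
$$
\log k\ \ge\ \frac m2\bigl(1-h(\eps\sqrt m)\bigr).
$$
\end{theorem}

\begin{proof}
The case $m=0$ is trivial. Otherwise put the family in standard form, let $\eta=\eps\sqrt m$, and take $U$ from Lemma \ref{lem:swap}. Since $\|P_j\|\le1$ and $\|Q_l\|\le1$, the identity
$$
UQ_jQ_lU^H-P_jP_l=(UQ_jU^H-P_j)\,UQ_lU^H+P_j(UQ_lU^H-P_l)
$$
shows that its left side has trace norm at most $2\eta d$. Define
$$
O_a=-\tfrac{\ii}{2}(\gamma_{2a-1}\gamma_{2a}-\gamma_{2a}\gamma_{2a-1}).
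$$
This matrix is Hermitian and has norm at most $1$. The same expression in the $Q_j$ equals $I\otimes O_a$, and in the $P_j$ it equals $Z_a\otimes I_k$. Therefore
\begin{equation}\label{eq:close}
\|U(I\otimes O_a)U^H-Z_a\otimes I_k\|_1\le2\eta d .
\end{equation}

Let $\rho_s$ be the partial trace, over $(\mathbb C^2)^{\otimes r}$, of the density matrix $k^{-1}U^H(\Pi_s\otimes I_k)U$. Then
$$
2^{-r}\sum_ss_a\tr(\rho_sO_a)=\frac1d\tr\bigl((Z_a\otimes I_k)\,U(I\otimes O_a)U^H\bigr)\ge1-2\eta,
$$
by \eqref{eq:close} and $Z_a^2=I$. Lemma \ref{lem:nayak} completes the proof.
\end{proof}

\begin{corollary}\label{cor:real}
Every ROD $[p,n,k]$ with $p\le(1+\eps)k$ satisfies
$$
\log p\ \ge\ \log k\ \ge\ \tfrac14\min\{n,(10\eps)^{-2}\}-1 .
$$
If $\eps=o(n^{-1/2})$, the minimum decoding delay of such designs is $2^{(1/2+o(1))n}$.
\end{corollary}

\begin{proof}
We have $p\ge k$ because $A_0$ is injective. Let $m$ be the largest even integer not exceeding $\min\{n-1,(10\eps)^{-2}\}$, and apply Theorem \ref{thm:lower} to $m+1$ of the columns. Since $h(1/10)<1/2$, we get $\log k\ge m/4$, which gives the first claim.

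For the second claim take the largest even $m\le n-1$. Then $h(\eps\sqrt m)=o(1)$, so $\log k\ge(1/2-o(1))n$. Theorem \ref{thm:HR} gives the matching designs.
\end{proof}

A square COD has at most $1+\log n$ variables, and this is attained when $n$ is a power of two \cite{TH02}. The case $\eps=0$ of the next statement is exactly that bound.

\begin{corollary}\label{cor:square}
Let $G[p,n,k]$ be a COD with $p\le(1+\eps)n$. If $\eps\sqrt{2k}\le1/2$, then
$$
\log n\ge(k-1)\bigl(1-h(\eps\sqrt{2k})\bigr).
$$
In particular, if $\eps=o(1/\sqrt{\log n})$, then $k\le(1+o(1))\log n$.
\end{corollary}

\begin{proof}
The COD gives a family of $2k$ matrices of size $p\times n$. Apply Theorem \ref{thm:lower} with $m=2k-2$. For the last claim, keep only $k'=\min\{k,\lceil2\log n\rceil+1\}$ variables. Then $(k'-1)(1-o(1))\le\log n$, which also forces $k'=k$ for large $n$.
\end{proof}

\section{Designs of small delay over $\mathbb C$}

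Section 4 used positivity in an essential way. We now show that without it the delay can be far smaller. Write $q(x)=x_1^2+\dots+x_n^2$.

\begin{definition}
A \emph{factorization} $(p,n,k)$ is a pair consisting of a $p\times k$ matrix $F(x)$ and a $k\times p$ matrix $K(x)$, whose entries are rational linear forms in $x_1,\dots,x_n$, such that $K(x)F(x)=q(x)I_k$.
\end{definition}

We first build a factorization with $p=6k$. We then raise its rate, and finally turn it into a design.

Fix $N\ge1$ and put $\lambda=2N-1$. Let $V$ be the polynomial ring over $\mathbb Q$ in the variables
$$
u_{i,c,r}\ \ \text{and}\ \ v_r\qquad(1\le i\le N,\ \ c\in\{0,1\},\ \ r\ge1).
$$
Give $u_{i,c,r}$ and $v_r$ degree $r$. Let $V_M$ be the part of degree $M$, which has finite dimension. Define formal series of operators on $V$ by
\begin{align*}
\phi_{i,c}(z)&=\sum_{r\ge1}u_{i,c,r}z^r+\sum_{r\ge1}r\frac{\partial}{\partial u_{i,c,r}}z^{-r},\\
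\xi^+(z)&=\sum_{r\ge1}v_rz^r,\qquad\qquad
\xi^-(z)=\lambda\sum_{r\ge1}\frac1r\frac{\partial}{\partial v_r}z^{-r}.
\end{align*}
For $a,b\in\{0,1\}^N$ put
\begin{align*}
X_a(z)&=\prod_{i=1}^N\phi_{i,a_i}(z)\cdot e^{\xi^+(z)}e^{\xi^-(z)}=\sum_{j\in\mathbb Z}X_{a,j}z^j,\\
Y_b(w)&=\prod_{i=1}^N\phi_{i,b_i}(w)\cdot e^{-\xi^+(w)}e^{-\xi^-(w)}=\sum_{j\in\mathbb Z}Y_{b,j}w^j .
\end{align*}
The factors $\phi_{i,c}$ with different $i$ involve different variables. So in each product all derivatives can be written on the right, and only finitely many terms in the derivatives act nontrivially on a given polynomial. Hence $X_{a,j}$ and $Y_{b,j}$ are well defined, and they map $V_M$ to $V_{M+j}$.

\begin{lemma}\label{lem:car}
For all $a,b\in\{0,1\}^N$, we have on each $V_M$
$$
Y_{b,-N}X_{a,N}+X_{a,1-N}Y_{b,N-1}=\delta_{ab}I .
$$
\end{lemma}

\begin{proof}
Put $t=z/w$ and $\kappa(t)=\sum_{r\ge1}rt^r=t(1-t)^{-2}$. Let $\Phi_i$ be the product of $\phi_{i,a_i}(z)$ and $\phi_{i,b_i}(w)$ with all derivatives written on the right. Commuting a derivative past its variable gives
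\begin{align*}
\phi_{i,b_i}(w)\phi_{i,a_i}(z)&=\Phi_i+\delta_{a_ib_i}\kappa(t),\\
\phi_{i,a_i}(z)\phi_{i,b_i}(w)&=\Phi_i+\delta_{a_ib_i}\kappa(t^{-1}).
\end{align*}
Also $[\xi^-(w),\xi^+(z)]=\lambda\sum_{r\ge1}t^r/r=-\lambda\ln(1-t)$ is a scalar. Therefore
\begin{align*}
e^{-\xi^-(w)}e^{\xi^+(z)}&=(1-t)^\lambda\,e^{\xi^+(z)}e^{-\xi^-(w)},\\
e^{\xi^-(z)}e^{-\xi^+(w)}&=(1-t^{-1})^\lambda\,e^{-\xi^+(w)}e^{\xi^-(z)} .
\end{align*}

For $J\subseteq\{1,\dots,N\}$ consider the operator
$$
\prod_{i\notin J}\Phi_i\cdot e^{\xi^+(z)-\xi^+(w)}\,e^{\xi^-(z)-\xi^-(w)} ,
$$
and let $W_J$ be its component that maps $V_M$ to $V_M$. The derivatives act first and lower the degree by at most $M$. The multiplications must then raise it by the same amount. Only finitely many terms do so, and each has total degree zero in $z$ and $w$. Thus $W_J=W_J(t)$ is a Laurent polynomial in $t$, and we may multiply it by any series in $t$ or in $t^{-1}$.

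Take the components of $Y_b(w)X_a(z)$ and $X_a(z)Y_b(w)$ that map $V_M$ to $V_M$. We obtain
\begin{align}
\sum_jY_{b,-j}X_{a,j}t^j&=\sum_J(1-t)^\lambda\kappa(t)^{|J|}\,W_J(t),\label{eq:yx}\\
\sum_jX_{a,j}Y_{b,-j}t^j&=\sum_J(1-t^{-1})^\lambda\kappa(t^{-1})^{|J|}\,W_J(t),\label{eq:xy}
\end{align}
where $J$ runs over the subsets of $\{i:a_i=b_i\}$. Add $t^\lambda$ times \eqref{eq:xy} to \eqref{eq:yx}.

If $|J|=j<N$, then $\lambda-2j$ is positive and odd. The coefficient of $W_J$ in the sum is
$$
t^j(1-t)^{\lambda-2j}+t^j(t-1)^{\lambda-2j}=0 .
$$
The set $J=\{1,\dots,N\}$ occurs only when $a=b$. Its coefficient is
$$
t^N\sum_{l\ge0}t^l+t^{N-1}\sum_{l\ge0}t^{-l}=\sum_{l\in\mathbb Z}t^l .
$$
For any Laurent polynomial $W$ we have $W(t)\sum_lt^l=W(1)\sum_lt^l$. For this $J$, setting $z=w$ shows that $W_J(1)=I$. Hence
$$
\sum_jY_{b,-j}X_{a,j}t^j+\sum_jX_{a,j}Y_{b,-j}t^{j+\lambda}=\delta_{ab}\sum_{l\in\mathbb Z}t^l\,I .
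$$
The lemma follows by comparing the coefficients of $t^N$, since $N-\lambda=1-N$.
\end{proof}

There are $2^N$ labels $a$, while the operators in Lemma \ref{lem:car} change the degree by at most $N$. It remains to find a degree near which $\dim V_M$ grows slowly.

\begin{lemma}\label{lem:base}
For every $N\ge1$ there is a factorization $(6k,2^N,k)$ with $\ln k\le20N^2$.
\end{lemma}

\begin{proof}
Index the variables $x_a$ by $a\in\{0,1\}^N$. Define maps $F(x):V_M\to V_{M+N}\oplus V_{M+N-1}$ and $K(x):V_{M+N}\oplus V_{M+N-1}\to V_M$ by
$$
F(x)=\begin{pmatrix}\sum_ax_aX_{a,N}\\[2pt]\sum_bx_bY_{b,N-1}\end{pmatrix},\qquad
K(x)=\Bigl(\ \sum_bx_bY_{b,-N}\quad\sum_ax_aX_{a,1-N}\ \Bigr).
$$
Lemma \ref{lem:car} gives $K(x)F(x)=q(x)I$.

Let $d_M=\dim V_M$. This sequence is nondecreasing, because multiplication by $v_1$ is injective. There are $2N+1\le3N$ variables of each degree. So for every $s>0$,
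$$
\ln(d_Me^{-sM})\le-3N\sum_{r\ge1}\ln(1-e^{-sr})=3N\sum_{j\ge1}\frac1{j(e^{sj}-1)}\le\frac{\pi^2N}{2s}.
$$
Choosing the best $s$ gives $\ln d_M\le\pi\sqrt{2NM}$.

Let $T=20N^2$. Then $\ln d_{TN}\le\pi\sqrt{40}\,N^2<T$. The product of the $T$ ratios $d_{(j+1)N}/d_{jN}$, $0\le j<T$, equals $d_{TN}$. So one of these ratios is less than $3$. For that $j$ take $M=jN$ and $k=d_M$. Then $\ln k\le20N^2$ and $d_{M+N}+d_{M+N-1}\le6k$. Finally, pad $F$ with zero rows and $K$ with zero columns.
\end{proof}

The next lemma raises the rate without changing the number of antennas.

\begin{lemma}\label{lem:amp}
Suppose there is a factorization $(6k,n,k)$. Then for every integer $L\ge8$ there is a factorization $(p',n,k')$ with
$$
k'\le(8k)^L\qquad\text{and}\qquad\frac{p'}{k'}\le1+\frac8{L-7}.
$$
\end{lemma}

\begin{proof}
Consider the graded space
$$
E=E_{-1}\oplus E_0\oplus E_1=\mathbb Q^k\oplus\mathbb Q^{6k}\oplus\mathbb Q^k .
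$$
Let $f(x)$ act as $F(x):E_{-1}\to E_0$, as $K(x):E_0\to E_1$, and as zero on $E_1$. Then $f(x)^2=q(x)\tau$, where $\tau$ is the identity map $E_{-1}\to E_1$ and is zero on $E_0\oplus E_1$. Let $\sigma$ act as $(-1)^j$ on $E_j$, so that $\sigma f(x)=-f(x)\sigma$.

Grade $B=E^{\otimes L}=\bigoplus_jB_j$ by total degree, and put
$$
\Gamma(x)=\sum_{l=1}^L\sigma^{\otimes(l-1)}\otimes f(x)\otimes I^{\otimes(L-l)},\qquad
\Theta=\sum_{l=1}^LI^{\otimes(l-1)}\otimes\tau\otimes I^{\otimes(L-l)} .
$$
The summands of $\Gamma(x)$ anticommute in pairs. Hence $\Gamma(x)^2=q(x)\Theta$.

We claim that $\Theta:B_{-1}\to B_1$ is bijective. Use the standard inner product. The commutator $\tau\tau^T-\tau^T\tau$ acts as the scalar $j$ on $E_j$. So $\Theta\Theta^T-\Theta^T\Theta$ acts as $j$ on $B_j$. For $y\in B_{-1}$ this gives
$$
|\Theta y|^2=|\Theta^Ty|^2+|y|^2 .
$$
Thus $\Theta$ is injective on $B_{-1}$, and $\dim B_{-1}=\dim B_1$ by symmetry. This proves the claim. Consequently
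$$
\Gamma(x):B_{-1}\to B_0\qquad\text{and}\qquad\Theta^{-1}\Gamma(x):B_0\to B_{-1}
$$
form a factorization with $k'=\dim B_{-1}\le(8k)^L$ and $p'=\dim B_0$.

Let $c_j$ and $c'_j$ be the coefficients of $t^j$ in $(t^{-1}+6+t)^L$ and in $(t^{-1}+6+t)^{L+1}$, respectively. Then $p'/k'=c_0/c_1$. We have $c_{-j}=c_j$ and $c_0\ge c_1\ge c_2\ge\cdots$. The latter follows by induction on the exponent, starting from exponent $0$. Indeed,
$$
c'_j-c'_{j+1}=(c_{j-1}-c_j)+6(c_j-c_{j+1})+(c_{j+1}-c_{j+2})
$$
is nonnegative for $j\ge1$, and for $j=0$ it equals $5(c_0-c_1)+(c_1-c_2)$.

Differentiating $(t^{-1}+6+t)^{L+1}$ gives $c'_1=(L+1)(c_0-c_2)$. On the other hand $c'_1=c_0+6c_1+c_2\le8c_0$. Therefore
$$
c_1\ge c_2\ge\frac{L-7}{L+1}\,c_0 ,
$$
which is the required bound on $p'/k'$.
\end{proof}

\begin{theorem}\label{thm:complex}
For all $n\ge2$ and $0<\eps\le1$ there is an orthogonal design $[p,n,k]$ over $\mathbb Q(\ii)$, and hence over $\mathbb C$, with
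$$
p\le(1+\eps)k\qquad\text{and}\qquad\ln k\le360\,\eps^{-1}\lceil\log n\rceil^2 .
$$
\end{theorem}

\begin{proof}
Let $N=\lceil\log n\rceil$ and $L=\lceil8/\eps\rceil+7\le16/\eps$. Apply Lemmas \ref{lem:base} and \ref{lem:amp}, and set the surplus variables $x_a$ to zero. We get a factorization $(p',n,k')$, with matrices $F$ and $K$, such that $p'\le(1+\eps)k'$ and
$$
\ln(2k')\le\ln2+\frac{16}{\eps}(20N^2+\ln8)\le\frac{360N^2}{\eps}.
$$

Let $\alpha$ and $\beta$ be vectors of $k'$ variables each. Define two vectors of $p'$ bilinear forms by
$$
f+g=F(x)(\alpha+\beta),\qquad f-g=K(x)^T(\alpha-\beta).
$$
Then
\begin{equation}\label{eq:signed}
f^Tf-g^Tg=(\alpha-\beta)^TK(x)F(x)(\alpha+\beta)=q(x)(\alpha^T\alpha-\beta^T\beta).
\end{equation}
Substituting $\ii\beta$ for $\beta$ and multiplying $g$ by $\ii$ gives an identity \eqref{eq:sos} with $k=2k'$ and $p=2p'$. Write its vector of bilinear forms as $Gx$. The symmetric matrix $G^TG$ then represents the quadratic form $(\sum_jy_j^2)q(x)$, so $G$ is the required design.
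\end{proof}

We can now compare the two fields, first for a given rate and then for given $p$ and $k$.

\begin{corollary}\label{cor:sep}
\leavevmode
\begin{itemize}
\item[(1)] Among designs with $n$ columns and $p\le(1+\frac1{10\sqrt n})k$, the minimum decoding delay is $2^{\Theta(n)}$ over $\mathbb R$ and $2^{O(\sqrt n\log^2n)}$ over $\mathbb C$.
\item[(2)] Let $k$ be sufficiently large, $\ell=\log k$ and $p=k+\lfloor k/(30\sqrt\ell)\rfloor$. Every design $[p,n,k]$ over $\mathbb R$ has $n\le4\ell+4$. Over $\mathbb C$ there is one with $n=2^{\lfloor\ell^{1/4}/250\rfloor}$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (1) follows from Corollary \ref{cor:real} and Theorems \ref{thm:HR} and \ref{thm:complex}.

For (2), Corollary \ref{cor:real} with $\eps=1/(30\sqrt\ell)$ gives $\min\{n,9\ell\}\le4\ell+4$. Hence $n\le4\ell+4$ over $\mathbb R$.

Over $\mathbb C$, apply Theorem \ref{thm:complex} with the stated $n$ and with $\eps_0=1/(60\sqrt\ell)$. The resulting design has $k_0$ variables, where
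$$
\ln k_0\le\frac{360\cdot60}{250^2}\,\ell\le\tfrac12\ln k .
$$
Stack $\lceil k/k_0\rceil$ copies of it and set the surplus variables to zero. The number of rows is at most $(1+\eps_0)(k+\sqrt k)$, which is at most $p$ for large $k$. Add zero rows to reach $p$.
\end{proof}

We close with a remark on what separates the two bounds. Identity \eqref{eq:signed} has rational coefficients. It gives a real matrix $G$ of linear forms with
$$
G^TJG=(\alpha^T\alpha-\beta^T\beta)I_n,
$$
where $J$ is diagonal with entries $\pm1$. The doubling of \cite{TJC99} turns it into a COD with signs, of rate at least $1/(2+2\eps)$ and delay $2^{O(\eps^{-1}\log^2n)}$. These matrices are not orthogonal space-time codes, precisely because of the signs. They do show that an exponential lower bound at any fixed rate below one for RODs, or below $1/2$ for CODs, cannot follow from an argument that ignores signs. For RODs, Corollary \ref{cor:real} uses positivity and gives such a bound for $\eps=O(n^{-1/2})$. It does not reach constant $\eps$, and it does not cover general CODs of rate just below $1/2$.

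\begin{thebibliography}{99}

\bibitem{ADK11} S. S. Adams, J. Davis, N. Karst, M. K. Murugan, B. Lee, M. Crawford and C. Greeley, Novel classes of minimal delay and low PAPR rate $1/2$ complex orthogonal designs, \emph{IEEE Trans. Inf. Theory} 57 (2011).

\bibitem{AKM10} S. S. Adams, N. Karst and M. K. Murugan, The final case of the decoding delay problem for maximum rate complex orthogonal designs, \emph{IEEE Trans. Inf. Theory} 56 (2010).

\bibitem{AKP07} S. S. Adams, N. Karst and J. Pollack, The minimum decoding delay of maximum rate complex orthogonal space-time block codes, \emph{IEEE Trans. Inf. Theory} 53 (2007).

\bibitem{Ala98} S. M. Alamouti, A simple transmit diversity technique for wireless communications, \emph{IEEE J. Sel. Areas Commun.} 16 (1998).

\bibitem{BL08} L. Ben Efraim and F. Lust-Piquard, Poincar\'e type inequalities on the discrete cube and in the CAR algebra, \emph{Probab. Theory Related Fields} 141 (2008).

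\bibitem{BF86} M. A. Berger and S. Friedland, The generalized Radon--Hurwitz numbers, \emph{Compositio Math.} 59 (1986), 113--146.

\bibitem{Bor86} R. E. Borcherds, Vertex algebras, Kac--Moody algebras, and the Monster, \emph{Proc. Natl. Acad. Sci. USA} 83 (1986).

\bibitem{CRSV17} R. Chao, B. W. Reichardt, C. Sutherland and T. Vidick, Overlapping qubits, arXiv:1701.01062.

\bibitem{DR11} S. Das and B. S. Rajan, Low-delay, high-rate non-square complex orthogonal designs, arXiv:1112.1593.

\bibitem{Hol73} A. S. Holevo, Bounds for the quantity of information transmitted by a quantum communication channel, \emph{Problems Inform. Transmission} 9 (1973).

\bibitem{Hru24} P. Hrube\v s, A subquadratic upper bound on sum-of-squares composition formulas, in \emph{Proc. CCC 2024}, LIPIcs 300, 12:1--12:11.

\bibitem{Hur23} A. Hurwitz, \"Uber die Komposition der quadratischen Formen, \emph{Math. Ann.} 88 (1923), 1--25.

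\bibitem{Kac98} V. Kac, \emph{Vertex Algebras for Beginners}, 2nd ed., Amer. Math. Soc., 1998.

\bibitem{LY87} K. Y. Lam and P. Yiu, Sums of squares formulae near the Hurwitz--Radon range, \emph{Contemp. Math.} 58, part II (1987).

\bibitem{Lia03} X.-B. Liang, Orthogonal designs with maximal rates, \emph{IEEE Trans. Inf. Theory} 49 (2003).

\bibitem{LLK13} X. Liu, Y. Li and H. Kan, On the minimum decoding delay of balanced complex orthogonal design, arXiv:1312.7650.

\bibitem{Nay99} A. Nayak, Optimal lower bounds for quantum automata and random access codes, in \emph{Proc. FOCS 1999}; arXiv:quant-ph/9904093.

\bibitem{OV16} D. Ostrev and T. Vidick, Entanglement of approximate quantum strategies in XOR games, arXiv:1609.01652.

\bibitem{Pro82} R. A. Proctor, Representations of $\mathfrak{sl}(2,\mathbb C)$ on posets and the Sperner property, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982).

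\bibitem{Rad22} J. Radon, Lineare Scharen orthogonaler Matrizen, \emph{Abh. Math. Sem. Univ. Hamburg} 1 (1922).

\bibitem{Sha00} D. B. Shapiro, \emph{Compositions of Quadratic Forms}, de Gruyter, 2000.

\bibitem{Slo11} W. Slofstra, Lower bounds on the entanglement needed to play XOR non-local games, arXiv:1007.2248.

\bibitem{Slo18} W. Slofstra, A group with at least subexponential hyperlinear profile, arXiv:1806.05267.

\bibitem{TJC99} V. Tarokh, H. Jafarkhani and A. R. Calderbank, Space-time block codes from orthogonal designs, \emph{IEEE Trans. Inf. Theory} 45 (1999).

\bibitem{TH02} O. Tirkkonen and A. Hottinen, Square-matrix embeddable space-time block codes for complex signal constellations, \emph{IEEE Trans. Inf. Theory} 48 (2002).

\bibitem{ZZ26} C. Zhang and H. Zhu, The Hurwitz sum-of-squares problem depends on the base field, arXiv:2605.00590.

\end{thebibliography}

\end{document}
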